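\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\cp}{\mathrm{cap}}
\newcommand{\dv}{\mathrm{div}}

\title{A capacitary characterization of global Lorentz estimates for the $p$-Laplace equations with mixed data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the bounded open sets $\Omega\subset\R^n$ on which the problem
\[
\dv(|\nabla u|^{p-2}\nabla u)=f+\dv(|\F|^{p-2}\F)\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega,
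\]
admits a global gradient estimate in $L^q$ for some $q>p-1$ other than the energy exponent $p$. The necessary and sufficient condition is a reverse H\"older inequality between two capacities of $\R^n\setminus\Omega$. Like the Wiener criterion, it is the same for all equations of $p$-Laplace type with measurable coefficients. An estimate for one operator and one such exponent therefore implies Lorentz estimates on both sides of $p$ for every operator. For $p<n$ the condition is strictly weaker than uniform $p$-thickness and than Hardy's inequality. For $p=2$ it also characterizes the sets on which the Dirichlet Riesz transform is bounded in some $L^q$ with $q>2$.
\end{abstract}

\section{Introduction}

The purpose of this paper is to find the exact condition on a bounded open set $\Omega\subset\R^n$, $n\ge2$, under which the $p$-Laplace equation with mixed data has gradient estimates up to the boundary beyond the energy estimate. We work in the setting of Nguyen and Tran~\cite{NT}, that is, with the problem
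\begin{equation}\label{eq:main}
\begin{cases}
\dv(\A(x,\nabla u))=f+\dv(\mathbb{B}(x,\F))&\text{in }\Omega,\\
u=g&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\F\in L^p(\Omega;\R^n)$, $f\in L^{\frac p{p-1}}(\Omega)$ and $g\in W^{1,p}(\Omega)$. The Carath\'eodory maps $\A,\mathbb{B}:\Omega\times\R^n\to\R^n$ satisfy
\begin{align}
|\A(x,z)|+|\mathbb{B}(x,z)|&\le\Lambda_1|z|^{p-1},\label{A1}\\
\langle\A(x,z_1)-\A(x,z_2),z_1-z_2\rangle&\ge\Lambda_2\left(|z_1|^2+|z_2|^2\right)^{\frac{p-2}2}|z_1-z_2|^2.\label{A2}
\end{align}
We assume throughout that $1<p\le n$. For $p>n$ every bounded open set has a uniformly $p$-thick complement, and no condition on $\Omega$ is needed.

\medskip
1.1. \textbf{Relation to prior works.}
Interior $L^q$ estimates for $\nabla u$ go back to Meyers and Elcrat \cite{Me,ME} for $q$ slightly above $p$, and to Iwaniec and Sbordone \cite{IS} and Lewis \cite{L2} for $q$ slightly below $p$. Iwaniec \cite{Iw} reached all $q>p$ for the $p$-Laplacian. Recent advances in the interior theory can be found in \cite{KS,DKM}. Large ranges of $q$ are available up to the boundary when both the operator and the domain have some regularity; see \cite{JK} for Lipschitz domains and \cite{BW,NT} for Reifenberg flat domains. The size of the range depends on the operator, even in a ball \cite{Me}. Our concern is whether there is any range at all.

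Granlund \cite{Gr} proved global higher integrability under a measure density condition on $\R^n\setminus\Omega$. Kilpel\"ainen and Koskela \cite{KK} weakened this to uniform $p$-thickness, using Lewis' theorem that thickness is self-improving \cite{L1}. Thickness has been the standard hypothesis since then. It is used by Adimurthi and Phuc \cite{AP} for Lorentz estimates below the natural exponent, and by Nguyen and Tran \cite{NT} for Lorentz estimates of fractional maximal functions of $|\nabla u|^p$.

Thickness is closely tied to scale invariant boundary estimates for $u$ itself; see Ancona \cite{An} and, for recent work on capacity density conditions, Hara \cite{Ha}. For the gradient the situation is more delicate. In the linear case with $n\ge3$, one small hole is harmless when $2\le q<n$ \cite{KVZ}, while periodic arrays of small holes can make the constants blow up \cite{SW}. Shen \cite{Sh} gave an equivalent form of the linear estimates in Lipschitz domains, but it is expressed through solutions and not through $\Omega$. Continuity at the boundary, by contrast, is decided for all operators at once by the Wiener criterion, as shown by Maz'ya \cite{Ma} and Kilpel\"ainen and Mal\'y \cite{KM}. To our knowledge no such criterion was known for gradient estimates, even for the Laplacian. We prove one here.

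Several ideas are taken from earlier work. Truncation along level sets of a maximal function comes from Acerbi and Fusco \cite{AF}, and its use in gradient estimates from Lewis \cite{L2}. Lemma~\ref{lem:poin} extends the theorem of \cite{L1}; its proof adapts the classical argument that sets of finite $\mathcal H^{n-p}$ measure have zero $p$-capacity. The duality step in Theorem~\ref{th:nec} follows Pisier's lemma on $K$-closed couples \cite{Pi}. The passage to Riesz transforms follows the scheme of Auscher and Coulhon \cite{AC}. A gap at the dimension $n-p$ was found by Koskela and Zhong \cite{KZ} for domains satisfying Hardy's inequality.

\medskip
1.2. \textbf{Notation and Definitions.}
\begin{itemize}
\item We put $\Gamma=\R^n\setminus\Omega$. Functions in $W^{1,p}_0(\Omega)$ are extended by zero. Sobolev functions are identified with their precise representatives.
\item $B_\varrho(\xi)$ is an open ball, and $kB$ is the ball concentric with $B$ and $k$ times as large. The side of a cube $Q$ is $\ell(Q)$. A radius is \emph{dyadic} if it belongs to $2^{\mathbb Z}$.
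\item $|A|$ is the Lebesgue measure of $A$, and $\mathcal H^d_\infty(A)$ is the infimum of $\sum\varrho_i^d$ over all countable covers of $A$ by balls of radii $\varrho_i$.
\item $\M$ is the centered Hardy--Littlewood maximal operator, and $r'=r/(r-1)$.
\item For $0<q<\infty$ and $0<s\le\infty$, the Lorentz quasi-norm $\|h\|_{L^{q,s}(\Omega)}$ is the $L^s(d\lambda/\lambda)$ quasi-norm of $\lambda\,|\{x\in\Omega:|h(x)|>\lambda\}|^{1/q}$.
\item Positive constants $c,C$ may change from line to line.
\end{itemize}

\begin{definition}[Weak solution]
A weak solution of \eqref{eq:main} is a function $u\in g+W_0^{1,p}(\Omega)$ that satisfies the equation in the sense of distributions. It exists and is unique by the theory of monotone operators.
\end{definition}

\begin{definition}[Capacity densities]
Let $1<t<\infty$. For a compact subset $K$ of a ball $U$, $\cp_t(K,U)$ is the infimum of $\int|\nabla\phi|^t\,dx$ over $\phi\in C_c^\infty(U)$ with $\phi\ge1$ on $K$. It is extended to open sets from inside, and then to all sets from outside. A set $Z$ is \emph{$t$-null} if $\cp_t(Z\cap B,2B)=0$ for all balls $B$, and \emph{$t$-q.e.}\ means outside a $t$-null set. We write
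\[
\Theta_t(A;\xi,\varrho)=\varrho^{t-n}\,\cp_t\big(A\cap\overline B_\varrho(\xi),B_{2\varrho}(\xi)\big),\qquad \theta(\xi,\varrho)=\Theta_p(\Gamma;\xi,\varrho).
\]
These quantities are scale invariant, and $\Theta_t\le C(n,t)$.
\end{definition}

Since $\Omega$ is bounded, uniform $p$-thickness of $\Gamma$ amounts to
\begin{equation}\tag{$\mathcal{HP}$}\label{HP}
\theta(\xi,\varrho)\ge c_0>0\qquad\text{for all }\xi\in\Gamma,\ \varrho>0.
\end{equation}

\begin{definition}[Capacitary reverse H\"older condition]
We say that $\Omega$ satisfies \eqref{HC} if there are $t>p$ and $\kappa,C_0>0$ such that, for every ball $B_\varrho(\xi)\subset\R^n$, there is a $p$-null set $Z$ with
\begin{equation}\tag{$\mathcal{HC}$}\label{HC}
\Theta_t(\Gamma\setminus Z;\xi,\varrho)\le C_0\,\Theta_p(\Gamma;\xi,2\varrho)^{\kappa}.
\end{equation}
\end{definition}

\begin{remark}\label{rem:HP}
H\"older's inequality gives $\Theta_p^{1/p}\le C\Theta_t^{1/t}$, and \eqref{HC} goes in the opposite direction. It allows $\Gamma$ to have small $p$-capacity in a ball, provided $\Gamma$ is then also small in a dimension below $n-p$. The set $Z$ is needed because $W^{1,p}_0(\Omega)$ does not see $p$-null sets. Condition \eqref{HP} implies \eqref{HC} for every $t$: either $\overline B_\varrho(\xi)$ misses $\Gamma$, or the right-hand side is bounded below.
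\end{remark}

The next condition uses the $p$-capacity alone. It will turn out to be equivalent to \eqref{HC}.

\begin{definition}[Wiener-type decay condition]
We say that $\Omega$ satisfies \eqref{HW} if there are $\gamma_0,\beta,C_0>0$ such that the sets
\[
T(r,R)=\{x\in\Gamma:\ \theta(x,\varrho)<\gamma_0\ \text{ for all }\varrho\in[r,R]\}
\]
obey
\begin{equation}\tag{$\mathcal{HW}$}\label{HW}
\Theta_p(T(r,R);\xi,R)\le C_0\,(r/R)^\beta\qquad\text{for all }\xi\in\R^n,\ 0<r\le R.
\end{equation}
\end{definition}

\medskip
1.3. \textbf{Statement of the Main Results.}
As in \cite{NT}, we put $|\mathcal E|^p=|\F|^p+|f|^{\frac p{p-1}}+|\nabla g|^p$. The first theorem replaces Lipschitz truncation, whose usual construction relies on thickness to keep the boundary values.

\begin{theorem}[Truncation theorem under assumption \eqref{HC}]\label{th:trunc}
Assume \eqref{HC}. There are $1<p_0<p<p_1<\infty$ and $C$, depending only on $n,p,t,\kappa,C_0$, with the following property. Let $v\in W^{1,p}_0(\Omega)$, $G=(\M(|\nabla v|^{p_0}))^{1/p_0}$ and $\lambda>0$. Then there is $v_\lambda\in W_0^{1,p}(\Omega)$ such that
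\begin{equation}\label{eq:trunc}
v_\lambda=v\ \text{ a.e. in }\{G\le\lambda\},\qquad \int_{\R^n}|\nabla v_\lambda|^{p_1}dx\le C\int_{\R^n}\min\{G,\lambda\}^{p_1}dx .
\end{equation}
\end{theorem}

\begin{theorem}[Global Lorentz estimate under assumption \eqref{HC}]\label{th:lor}
Assume \eqref{HC}. There is $\varepsilon=\varepsilon(n,p,\Lambda_1,\Lambda_2,t,\kappa,C_0)>0$ such that the weak solution of \eqref{eq:main} satisfies
\begin{equation}\label{eq:lor}
\|\nabla u\|_{L^{q,s}(\Omega)}\le C\|\mathcal E\|_{L^{q,s}(\Omega)}\qquad\text{for }|q-p|<\varepsilon,\ 0<s\le\infty .
\end{equation}
The constant $C$ depends on the same parameters and on $q,s,\mathrm{diam}(\Omega)$.
\end{theorem}

\begin{theorem}[Necessity of assumption \eqref{HC}]\label{th:nec}
Suppose that some $\A$ satisfying \eqref{A1} and \eqref{A2} has one of the following properties.
\begin{itemize}
\item[(a)] For some $q\in(p-1,\infty)$ with $q\ne p$ and some $C$, the solution $u\in W_0^{1,p}(\Omega)$ of $\dv(\A(x,\nabla u))=\dv(|\F|^{p-2}\F)$ satisfies $\|\nabla u\|_{L^q(\Omega)}\le C\|\F\|_{L^q(\Omega)}$ for all $\F\in L^p\cap L^q$.
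\item[(b)] For some $q\in(p,\infty)$ and some $C$, the solution $u\in g+W_0^{1,p}(\Omega)$ of $\dv(\A(x,\nabla u))=0$ satisfies $\|\nabla u\|_{L^q(\Omega)}\le C\|\nabla g\|_{L^q(\R^n)}$ for all $g\in C_c^\infty(\R^n)$.
\end{itemize}
Put $\hat q=\max\{q,\,q/(q-p+1)\}$, so that $\hat q>p$. Then \eqref{HC} holds for every $t\in(p,\hat q)$. If $\hat q>n$, which is always the case when $p=n$, then $\Omega$ differs by a $p$-null set from a bounded open set satisfying \eqref{HP}.
\end{theorem}

Together these give the main result.

\begin{theorem}[Characterization]\label{th:char}
For a bounded open set $\Omega\subset\R^n$ and $1<p\le n$, the following are equivalent.
\begin{itemize}
\item[(i)] $\Omega$ satisfies \eqref{HC}.
\item[(ii)] $\Omega$ satisfies \eqref{HW}.
\item[(iii)] The truncation property \eqref{eq:trunc} holds for some $1<p_0<p<p_1<\infty$.
\item[(iv)] For all $\A,\mathbb B$ satisfying \eqref{A1} and \eqref{A2}, estimate \eqref{eq:lor} holds with some $\varepsilon>0$.
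\item[(v)] Property (a) or (b) of Theorem~\ref{th:nec} holds for one such operator $\A$.
\end{itemize}
\end{theorem}

\begin{theorem}[Riesz transforms]\label{th:riesz}
Let $L=-\dv(a(x)\nabla)$ on a bounded open set $\Omega$, with Dirichlet conditions, where the matrix $a$ is real, symmetric, measurable, bounded and uniformly elliptic. Then $\nabla L^{-1/2}$ is bounded on $L^q(\Omega)$ for some $q\in(2,\infty)$ if and only if $\Omega$ satisfies \eqref{HC} with $p=2$.
\end{theorem}

The last theorem compares \eqref{HC} with Hardy's inequality
\begin{equation}\label{eq:hardy}
\int_\Omega\frac{|v|^p}{\mathrm{dist}(x,\Gamma)^p}\,dx\le C\int_\Omega|\nabla v|^pdx,\qquad v\in W_0^{1,p}(\Omega),
\end{equation}
which is itself a consequence of \eqref{HP} by \cite{L1}. Let $b>1$. For $k\ge1$, divide the cube $Q_k=2^{-k}[1,\frac32]^n$, of side $\ell_k$, into $k^n$ equal cells. Remove from $(0,1)^n$ the closed ball of radius $a_k=\ell_kk^{-b}/4$ at the center of each cell, and call the resulting domain $\Omega_b$. Every boundary point of $\Omega_b$ has an exterior ball, so it is regular in the sense of Wiener.

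\begin{theorem}[Comparison with Hardy's inequality]\label{th:ex}
Inequality \eqref{eq:hardy} implies \eqref{HC}. If $p<n$, then $\Omega_b$ satisfies \eqref{HC} if and only if $b>n/(n-p)$. For these $b$, both \eqref{eq:hardy} and \eqref{HP} fail on $\Omega_b$.
\end{theorem}

We add a few comments. Theorem~\ref{th:char} is a dichotomy: the set of $q>p-1$ for which $\|\nabla u\|_{L^q}\le C\|\F\|_{L^q}$ holds is either $\{p\}$ for every operator, or contains a neighborhood of $p$ for every operator. The threshold in Theorem~\ref{th:ex} is the critical hole size from homogenization; see \cite{CM} for $p=2$. The estimates of \cite{NT} for the maximal operator of order $\alpha=0$ and Lorentz exponent greater than one are equivalent to \eqref{eq:lor} with $q>p$. Thus \eqref{HC} is the exact hypothesis for them. We do not treat the orders $\alpha>0$, and we make no attempt to optimize $\varepsilon$.

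\medskip
1.4. \textbf{Paper Overview.}
Section~\ref{sec:cap} studies how balls of large and small capacity density can alternate. Section~\ref{sec:level} contains a Hardy-type inequality and a level-set inequality. The main theorems are proved in Section~\ref{sec:proofs}.

\section{Capacity estimates}\label{sec:cap}

We use the following standard facts; see \cite{HKM,KLV}. Here $B=B_\varrho(\xi)$, $A\subset\overline B$, and the constants depend only on $n$ and the exponents.
\begin{itemize}
\item[(F1)] $\cp_t(\cdot,U)$ is monotone and countably subadditive, and it decreases when $U$ grows. The number $\cp_t(A,2B)$ is the minimum of $\int|\nabla\phi|^tdx$ over $\phi\in W_0^{1,t}(2B)$ with $0\le\phi\le1$ and $\phi=1$ $t$-q.e.\ on $A$. We call the minimizer the \emph{capacitary function}. It satisfies $\int\phi^tdx\le C\varrho^t\cp_t(A,2B)$.
\item[(F2)] A function $v\in W^{1,p}(\R^n)$ belongs to $W_0^{1,p}(\Omega)$ if and only if $v=0$ $p$-q.e.\ on $\Gamma$.
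\item[(F3)] (Maz'ya's inequality.) If $v\in W^{1,t}(2B)$ vanishes $t$-q.e.\ on $A$, then
\[
\cp_t(A,2B)\fint_{2B}|v|^tdx\le C\int_{2B}|\nabla v|^tdx.
\]
\item[(F4)] If $t\le n$ and $n-t<d\le n$, then $\varrho^{-d}\mathcal H^d_\infty(A)\le C\,\Theta_t(A;\xi,\varrho)$. If $t>n$ and $A\neq\emptyset$, then $\Theta_t(A;\xi,\varrho)\ge c$.
\item[(F5)] If $\overline B_\varrho(\xi)\subset\overline B_{\varrho'}(\xi')$ and $\varrho'\le8\varrho$, then $\theta(\xi,\varrho)\le C_1\theta(\xi',\varrho')$.
\item[(F6)] If $v\in W^{1,p}(\R^n)$ and $\M(|\nabla v|)(y)<\infty$, then $y$ is a Lebesgue point of $v$, and $\fint_{B_r(y)}|v-v(y)|\,dx\le Cr\,\M(|\nabla v|)(y)$ for all $r>0$.
\end{itemize}

\subsection{The decay condition}

\begin{lemma}\label{lem:decay}
Each of \eqref{HC} and \eqref{eq:hardy} implies \eqref{HW}.
\end{lemma}

\begin{proof}
\emph{Step 1.} We find $\gamma_0,\beta>0$ with the following property, in which $d=n-p-\beta$. If $\theta(x,2\varrho)<\gamma_0$, then $\Gamma\cap\overline B_\varrho(x)$ is covered, up to a $p$-null set, by at most countably many balls whose radii satisfy
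\begin{equation}\label{eq:cover}
\varrho_i\le\varrho/8,\qquad\sum_i(2\varrho_i)^d\le\varrho^d .
\end{equation}

Assume \eqref{HC} and take $\beta=(t-p)/2$. If $t>n$ and $\gamma_0$ is small, (F4) shows that $\Gamma\cap\overline B_\varrho(x)$ is $p$-null, so the empty cover works. If $t\le n$, then $d>n-t$. For small $\gamma_0$, (F4) gives a cover with $\sum\varrho_i^d\le(\varrho/8)^d$, which implies \eqref{eq:cover}.

Assume \eqref{eq:hardy} instead, and normalize $x=0$, $\varrho=1$. Let $\phi$ be the capacitary function of $\Gamma\cap\overline B_2$ in $B_4$, and let $\psi\in C_c^\infty(B_2)$ be a cutoff equal to $1$ on $B_{3/2}$. Then $v=\psi(1-\phi)\in W_0^{1,p}(\Omega)$ and $\|\nabla v\|_p\le C$. Let $J\in\mathbb N$. For $4\le k\le J+3$, take a maximal family of disjoint balls of radius $2^{-k}$ centered in $\Gamma\cap\overline B_1$, and let $N_k$ be their number. If $\gamma_0\le c2^{-Jn}$, then $\fint v^p\ge2^{-p}$ on each of these balls, by (F1). Hence
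\[
\sum_kN_k2^{-k(n-p)}\le C\sum_k2^{kp}\int_{\Omega\cap\{\mathrm{dist}(\cdot,\Gamma)<2^{-k}\}}v^p\,dx\le C\int_\Omega\frac{v^p}{\mathrm{dist}(\cdot,\Gamma)^p}\,dx\le C.
\]
So $N_k2^{-k(n-p)}\le C/J$ for some $k$. The doubles of these $N_k$ balls cover $\Gamma\cap\overline B_1$. They satisfy \eqref{eq:cover} with $\beta=1/J$ when $J$ is large.

\emph{Step 2.} Let $S=T(r,R)\cap\overline B_R(\xi)$. We may assume $r\le R/8$. Cover $S$ by $C(n)$ closed balls of radius $R/8$ centered in $S$. Step 1 applies to any ball centered in $S$ with radius in $[r,R/8]$. Replace each such ball by those balls from \eqref{eq:cover} that meet $S$, recentered in $S$ and with doubled radii. The new radii are smaller by a factor of at least $4$, and the sum of the $d$-th powers of the radii does not increase.

After finitely many rounds, $S$ is covered up to a $p$-null set by balls centered in $S$ with radii $r_i<r$ and $\sum r_i^d\le CR^d$. Their doubles lie in $B_{2R}(\xi)$. Therefore
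\[
\cp_p(S,B_{2R}(\xi))\le C\sum_ir_i^{n-p}\le Cr^\beta R^{n-p-\beta}.\qedhere
\]
\end{proof}

\subsection{Thick and thin balls}

In this subsection and in Lemma~\ref{lem:hardy} we assume \eqref{HW}. A ball $B_\varrho(x)$ with $x\in\Gamma$ and $\varrho$ dyadic is called \emph{thick} if $\theta(x,\varrho)\ge\gamma$, and \emph{thin} otherwise. The number $\gamma>0$ is fixed, subject to finitely many smallness conditions that appear below and depend only on $n,p,\beta,\gamma_0$.

We first require $C_1\gamma\le\gamma_0$. By (F5), for dyadic $r\le R$,
\begin{equation}\label{eq:thin}
B_\varrho(x)\text{ is thin for all dyadic }\varrho\in[r,R]\quad\Longrightarrow\quad x\in T(r,R).
\end{equation}
Letting $r\to0$ in \eqref{HW}, we see that $p$-q.e.\ point of $\Gamma$ is the center of arbitrarily small thick balls. Since $\Omega$ is bounded, (F4) with $d=n$ shows, for small $\gamma$, that every point of $\Gamma$ is the center of arbitrarily large thick balls.

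The first lemma counts the thick balls that follow a long run of thin scales.

\begin{lemma}\label{lem:count}
Let $r\le R$ be dyadic. Let $B_r(x_1),\dots,B_r(x_N)$ be disjoint thick balls with centers in a cube of side $R$. Suppose that $B_\varrho(x_i)$ is thin for all $i$ and all dyadic $\varrho\in(r,R)$. Then $N\le C(R/r)^{n-p-\beta/2}$.
\end{lemma}

\begin{proof}
Put $A=\Gamma\cap\bigcup_i\overline B_r(x_i)$. If $r\le\varrho\le R/8$ and $\overline B_\varrho(z)$ meets $A$, then $\overline B_\varrho(z)\subset\overline B_{\varrho'}(x_i)$ for some $i$, where $\varrho'\in[4\varrho,8\varrho)$ is dyadic. By (F5),
\begin{equation}\label{eq:small}
\theta(z,\varrho)<C_1\gamma.
\end{equation}
In particular $A\subset T(r,R/8)$ if $r\le R/8$. Define
\[
\Sigma(\varrho)=\sum_{z\in(\varrho/\sqrt n)\mathbb Z^n}\cp_p\big(A\cap\overline B_\varrho(z),B_{2\varrho}(z)\big).
\]
Let $K\ge2$ and $r\le\varrho\le R/8$. Let $\mathcal B$ be a family of balls of radius $\varrho/K$ whose doubles have overlap at most $C(n)$. We claim that if $\gamma\le c(n,p)K^{-n}$, then
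\begin{equation}\label{eq:step}
\sum_{B\in\mathcal B}\cp_p(A\cap\overline B,2B)\le C_2\,\Sigma(\varrho),
\end{equation}
where $C_2=C_2(n,p)$ does not depend on $K$.

Assign each $B\in\mathcal B$ whose closure meets $A$ to a lattice point $z$ with $\overline B\subset\overline B_\varrho(z)$. Let $\phi_z$ be the capacitary function of $A\cap\overline B_\varrho(z)$ in $B_{2\varrho}(z)$. By (F1) and \eqref{eq:small}, $\fint_{2B}\phi_z^p\le CK^n\gamma\le2^{-p}$. Thus $\fint_{2B}(1-\phi_z)^p\ge2^{-p}$, and (F3) gives
\[
\cp_p(A\cap\overline B,2B)\le C\int_{2B}|\nabla\phi_z|^pdx.
\]
Summing over $B$ proves \eqref{eq:step}.

Now fix $K$ with $K^{\beta/2}\ge C_2$, and require $\gamma\le cK^{-n}$. If $R<8Kr$, the lemma follows by comparing volumes. Otherwise let $k\ge1$ be the largest integer with $K^kr\le R/8$. Using \eqref{eq:step} $k$ times, we get
\[
N\gamma r^{n-p}\le C_2\Sigma(Kr)\le C_2^k\,\Sigma(K^kr).
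\]
The last sum has at most $CK^n$ nonzero terms. By \eqref{HW}, each is at most $C_0K^{-k\beta}(K^kr)^{n-p}$. Hence $N\le CK^{k(n-p-\beta/2)}$, and $K^k$ is comparable to $R/r$.
\end{proof}

The second lemma shows that transitions from thick to thin are rare.

\begin{lemma}\label{lem:pack}
Let $\mathcal F$ be the family of dyadic cubes $Q$ that contain a point $x$ for which $B_{\ell(Q)}(x)$ is thick and $B_{\ell(Q)/2}(x)$ is thin. Then every dyadic cube $Q_0$ satisfies
\[
\sum_{Q\in\mathcal F,\ Q\subset Q_0}|Q|\le C|Q_0|.
\]
\end{lemma}

\begin{proof}
Let $V_\varrho$ be the union of all thick balls of radius at most $\varrho$, and let $K\ge8$ be dyadic. Take $Q\in\mathcal F$, the corresponding point $x$, and $R=\ell(Q)$. Let $\phi$ be the capacitary function of $\Gamma\cap\overline B_{R/2}(x)$ in $B_R(x)$. Since $B_{R/2}(x)$ is thin, the function
\[
h=\phi^p+\gamma^{-1}(R/K)^p|\nabla\phi|^p
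\]
satisfies $\int h\,dx\le C(n,p)(\gamma+K^{-p})R^n$.

Let $B'$ be a thick ball of radius at most $R/K$ that meets $B_{R/4}(x)$. Then $\overline{B'}\subset\overline B_{R/2}(x)$, so (F3) applies to $1-\phi$ on $B'$. It gives
\[
1\le2^p\fint_{2B'}\big(\phi^p+(1-\phi)^p\big)dx\le C(n,p)\fint_{2B'}h\,dx.
\]
By Vitali's covering lemma, the union of all such $B'$ has measure at most $C(n,p)(\gamma+K^{-p})R^n$. We fix $K$ large and $\gamma$ small so that this is at most $\frac12|B_{R/4}(x)|$. Since $B_{R/4}(x)\subset 3Q\cap V_R$, we obtain
\[
|Q|\le C\,|3Q\cap(V_R\setminus V_{R/K})|.
\]
For fixed $R$ the cubes $3Q$ have bounded overlap. Each point lies in $V_R\setminus V_{R/K}$ for at most $\log_2K$ dyadic values of $R$. Summing over $Q\subset Q_0$ gives the bound $C|3Q_0|$.
\end{proof}

The third lemma gives a Poincar\'e inequality with an exponent below $p$ on each thick ball, even though $\Gamma$ need not be uniformly thick.

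\begin{lemma}\label{lem:poin}
There is $p_0\in(1,p)$ such that, for every thick ball $B=B_\varrho(x)$ and every $v\in W_0^{1,p}(\Omega)$,
\[
\fint_{4B}|v|\,dx\le C\varrho\Big(\fint_{4B}|\nabla v|^{p_0}dx\Big)^{1/p_0}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} We find $m\in\mathbb N$ such that every thick ball $B=B_\varrho(x)$ has finitely many \emph{children} $B_i$. These are thick balls centered in $\overline B$, the balls $4B_i$ are disjoint, and the radii satisfy
\begin{equation}\label{eq:child}
2^{-m}\varrho\le\varrho_i\le2^{-6}\varrho,\qquad\sum_i\varrho_i^{n-p}\ge2\varrho^{n-p}.
\end{equation}

By scaling, let $\varrho=1$. Let $J$ be a large integer. Choose dyadic numbers $2^{-6}=R_1>r_1>R_2>\dots>R_J>r_J$ as follows. Given $R_j$ and $r_j$, let $Z_j$ be the set of points of $\Gamma\cap\overline B$ that are not centers of thick balls with radius in $[r_j,R_j]$. Cover $\overline B$ by $CR_j^{-n}$ balls of radius $R_j$ centered in $\overline B$. Then \eqref{eq:thin} and \eqref{HW} give
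\[
\cp_p(Z_j,2B)\le CR_j^{-p}(r_j/R_j)^\beta.
\]
Take $r_j$ so small that the right-hand side is at most $\gamma/(2J)$, and then take $R_{j+1}\le r_j/J$. These choices do not depend on $B$.

For each $j$, Vitali's lemma gives finitely many thick balls $B_i$, centered in $\overline B$ and with radii $\varrho_i\in[r_j,R_j]$, such that the $4B_i$ are disjoint and the $20B_i$ cover $(\Gamma\cap\overline B)\setminus Z_j$. If $\sum\varrho_i^{n-p}\ge2$ for some $j$, then \eqref{eq:child} holds whenever $2^{-m}\le r_J$.

Suppose that this fails for every $j$. Let $\phi_j$ be the maximum of Lipschitz cutoffs between $20B_i$ and $40B_i$, taken over the $j$-th family, and let $U_j=\{\phi_j>0\}$. Then $\phi_j$ has compact support in $2B$, and
\[
\int|\nabla\phi_j|^pdx\le C(n,p),\qquad|\nabla\phi_j|\le1/r_j,\qquad|U_j|\le C(n,p)R_j^p.
\]
Almost everywhere on $U_j\setminus\bigcup_{k>j}U_k$ we have $|\sum_k\nabla\phi_k|\le|\nabla\phi_j|+1/R_j$. Hence $\phi=J^{-1}\sum_k\phi_k$ satisfies $\int|\nabla\phi|^pdx\le C(n,p)J^{1-p}$. Also $\phi=1$ on $(\Gamma\cap\overline B)\setminus\bigcup_jZ_j$. It follows that
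\[
\gamma\le\cp_p(\Gamma\cap\overline B,2B)\le C(n,p)J^{1-p}+\gamma/2.
\]
This is false once $J=J(n,p,\gamma)$ is large. So \eqref{eq:child} holds. We may enlarge $m$ so that $1/m<p-1$.

\emph{Step 2.} Again let $\varrho=1$, and iterate Step 1. A child $B_i$ of a ball $B'$ satisfies $4B_i\subset2B'$. Thus the balls $4B'$ of any one generation are disjoint. The unions of the closed balls $\overline{2B'}$ over successive generations decrease to a compact set $E\subset\Gamma\cap\overline{2B}$.

Define a probability measure $\mu$ on $E$ by dividing the mass of each ball among its children in proportion to $\varrho_i^{n-p}$. If $B'$ has generation $k$ and radius $\varrho'$, then $\varrho'\ge2^{-mk}$, and \eqref{eq:child} gives
\[
\mu(\overline{2B'})\le2^{-k}(\varrho')^{n-p}\le(\varrho')^d,\qquad d=n-p+1/m.
\]
For $y\in E$ and $0<r\le1$, let $B'$ be the ball of the latest generation such that $y\in\overline{2B'}$ and $\varrho'\ge r$. Then $\varrho'\le2^mr$ and $B_r(y)\subset4B'$. So $\mu(B_r(y))\le(2^mr)^d$, and therefore $\mathcal H^d_\infty(\Gamma\cap\overline{2B})\ge c$.

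Put $p_0=p-1/(2m)$, so that $d>n-p_0$. By (F4), $\cp_{p_0}(\Gamma\cap\overline{2B},4B)\ge c$. Since $p$-null sets are $p_0$-null, the lemma follows from (F2) and (F3).
\end{proof}

\section{Level-set inequalities}\label{sec:level}

The following inequality will bound the cost of cutting a Lipschitz function down to zero on $\Gamma$.

\begin{lemma}\label{lem:hardy}
Assume \eqref{HW} and put $p_1=p+\beta/8$. Let $B_{r_j}(x_j)$ be disjoint thick balls. Let $R_j$ be the smallest radius larger than $r_j$ of a thick ball centered at $x_j$. Then, for $0\le h\in L^{p_1}(\R^n)$,
\begin{equation}\label{eq:trace}
\sum_jr_j^{n-p_1}\Big(\sum_{r_j\le\varrho\le R_j}\varrho\fint_{B_\varrho(x_j)}h\,dx\Big)^{p_1}\le C\int_{\R^n}h^{p_1}dx,
\end{equation}
where the inner sum is over dyadic $\varrho$.
\end{lemma}

\begin{proof}
Let $\bar p=p+\beta/4$. For a dyadic cube $Q$, put
\[
A_Q=\sum_{j:\ x_j\in Q,\ r_j\le\ell(Q)\le R_j}r_j^n\big(\ell(Q)/r_j\big)^{\bar p}.
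\]
H\"older's inequality gives $(\sum_{\varrho\ge r_j}y_\varrho)^{p_1}\le C\sum_{\varrho\ge r_j}(\varrho/r_j)^{\beta/8}y_\varrho^{p_1}$ for any $y_\varrho\ge0$. Also $\fint_{B_\varrho(x_j)}h\le C\inf_Q\M h$ if $x_j\in Q$ and $\ell(Q)=\varrho$. So the left-hand side of \eqref{eq:trace} is at most $C\sum_QA_Q\inf_Q(\M h)^{p_1}$.

By Lemma~\ref{lem:count}, the sum defining $A_Q$ has at most $C2^{k(n-p-\beta/2)}$ terms with $r_j=2^{-k}\ell(Q)$. Hence
\begin{equation}\label{eq:AQ}
A_Q\le C|Q|\sum_{k\ge0}2^{-k\beta/4}\le C|Q|.
\end{equation}
Let $Q_0$ be a dyadic cube of side $\ell_0$. Summing a geometric series for each $j$, we get
\[
\sum_{Q\subset Q_0}A_Q\le C\sum_{j:\ x_j\in Q_0,\ r_j\le\ell_0}r_j^n\big(\min\{R_j,\ell_0\}/r_j\big)^{\bar p}.
\]
We split the last sum into three parts.
\begin{itemize}
\item The terms with $R_j\ge\ell_0$ add up to $A_{Q_0}$.
\item The terms with $R_j=2r_j<\ell_0$ add up to at most $C|Q_0|$, because the balls are disjoint.
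\item If $2r_j<R_j<\ell_0$, the dyadic cube of side $R_j$ containing $x_j$ belongs to $\mathcal F$. These terms add up to at most $\sum_{Q\in\mathcal F,\,Q\subset Q_0}A_Q$.
\end{itemize}
By \eqref{eq:AQ} and Lemma~\ref{lem:pack}, we conclude that $\sum_{Q\subset Q_0}A_Q\le C|Q_0|$. Apply this to the maximal dyadic cubes in $\{\M h>\lambda\}$ and integrate in $\lambda$. The result is
\[
\sum_QA_Q\inf_Q(\M h)^{p_1}\le C\int(\M h)^{p_1}dx\le C\int h^{p_1}dx.\qedhere
\]
\end{proof}

The next lemma uses no property of $\Omega$ other than \eqref{eq:trunc}.

\begin{lemma}\label{lem:level}
Suppose that $\Omega$ has the truncation property \eqref{eq:trunc}. Let $v\in W_0^{1,p}(\Omega)$, $0\le h\in L^p(\Omega)$ and $\sigma\in L^{p'}(\Omega;\R^n)$ satisfy, in $\Omega$,
\begin{equation}\label{eq:struct}
\dv\,\sigma=0,\qquad|\sigma|\le\Lambda(|\nabla v|+h)^{p-1},\qquad\langle\sigma,\nabla v\rangle\ge\Lambda^{-1}|\nabla v|^p-\Lambda h^{p-1}|\nabla v|.
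\end{equation}
Then there are $\varepsilon\in(0,1)$ and $C$, depending only on $n,p,\Lambda$ and the constants in \eqref{eq:trunc}, such that
\begin{equation}\label{eq:level}
|\{|\nabla v|>\lambda\}|\le C\sum_{k\in\mathbb Z}2^{kp-\varepsilon|k|}\,|\{h>2^k\lambda\}|\qquad\text{for all }\lambda>0.
\end{equation}
\end{lemma}

\begin{proof}
Extend $h$ and $\sigma$ by zero. Put $p_2=(p-1)p_1'$, so that $p-1<p_2<p$. Let
\[
0<2\varepsilon\le\min\{p-p_0,\,p_1-p,\,p-p_2\},\qquad\omega(\tau)=\min\{\tau^\varepsilon,\tau^{-\varepsilon}\},\qquad\Psi(\tau)=\tau^p\omega(\tau).
\]
The constants below do not depend on $\varepsilon$. We shall prove that, for small $\varepsilon$,
\begin{equation}\label{eq:modular}
\int\Psi(|\nabla v|)\,dx\le C\int\Psi(h)\,dx.
\end{equation}
Applying this to $v/\lambda$, $h/\lambda$ and $\sigma/\lambda^{p-1}$ gives \eqref{eq:level}.

Let $G$ and $v_\lambda$ be as in \eqref{eq:trunc}, and recall that $|\nabla v|\le G$ a.e. Test $\dv\,\sigma=0$ with $v-v_\lambda$, whose gradient vanishes a.e.\ in $\{G\le\lambda\}$. By Young's inequality,
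\begin{align*}
\Big|\int_{\{G>\lambda\}}\langle\sigma,\nabla v\rangle dx\Big|&\le\int_{\{G>\lambda\}}|\sigma||\nabla v_\lambda|\,dx\\
&\le C\lambda^{p-p_1}\int\min\{G,\lambda\}^{p_1}dx+C\lambda^{p-p_2}\int_{\{G>\lambda\}}(G+h)^{p_2}dx.
\end{align*}
Next, $\omega(G)=\int_0^G\omega'(\lambda)\,d\lambda$, where $\omega'\in L^1(0,\infty)$ and
\[
|\omega'(\lambda)|=\frac{\varepsilon\,\omega(\lambda)}\lambda\le\frac{\varepsilon\,\omega(G)}\lambda\max\{\lambda/G,\,G/\lambda\}^\varepsilon.
\]
Multiply the previous estimate by $|\omega'(\lambda)|$ and integrate in $\lambda$. By Fubini's theorem and \eqref{eq:struct},
\[
\int\omega(G)|\nabla v|^pdx\le C\varepsilon\int\Psi(G)\,dx+C\int\omega(G)\big(G^{p-p_2}h^{p_2}+Gh^{p-1}\big)dx.
\]
Let $\delta\in(0,1)$. Where $h\le\delta G$, the last integrand is at most $2\delta^{p-1}\Psi(G)$. Elsewhere it is at most $2\delta^{-2}\Psi(h)$, because $\tau^{p-p_2}\omega(\tau)$ and $\tau\omega(\tau)$ are increasing. Thus
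\begin{equation}\label{eq:upper}
\int\omega(G)|\nabla v|^pdx\le C(\varepsilon+\delta^{p-1})\int\Psi(G)\,dx+C\delta^{-2}\int\Psi(h)\,dx.
\end{equation}

For a bound in the other direction, integrate the weak type inequality
\[
|\{G>\lambda\}|\le C\lambda^{-p_0}\int_{\{|\nabla v|>\lambda/2\}}|\nabla v|^{p_0}dx
\]
against $\Psi'(\lambda)\,d\lambda$. This gives $\int\Psi(G)\le C_3\int\Psi(|\nabla v|)$ with $C_3\ge1$. Both sides are finite, since $\Psi(\tau)\le\tau^p$. For $\eta\in(0,1)$, considering the cases $|\nabla v|\le\eta G$ and $\eta G<|\nabla v|\le G$ shows that
\[
\Psi(|\nabla v|)\le\eta\Psi(G)+\eta^{-1}\omega(G)|\nabla v|^p.
\]
With $\eta=1/(2C_3)$ we get $\int\Psi(G)\le C\int\omega(G)|\nabla v|^p$. Insert this in \eqref{eq:upper} and take $\varepsilon$ and $\delta$ small. This proves \eqref{eq:modular}.
\end{proof}

\section{Proofs of main Theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{th:trunc}]
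By Lemma~\ref{lem:decay} we have \eqref{HW}, and we use nothing else. Take $p_0$ from Lemma~\ref{lem:poin} and $p_1$ from Lemma~\ref{lem:hardy}. The set $O=\{G>\lambda\}$ is open and bounded. Write $G_\lambda=\min\{G,\lambda\}$ and $d_O(x)=\mathrm{dist}(x,\R^n\setminus O)$.

By (F6), $v$ is $C\lambda$-Lipschitz on $\R^n\setminus O$. Let $w$ be a $C\lambda$-Lipschitz extension of this restriction to $\R^n$. Then $w$ has compact support, $|\nabla w|\le CG_\lambda$ a.e., and $w=0$ $p$-q.e.\ on $\Gamma\setminus O$. It remains to make $w$ vanish on $\Gamma\cap O$.

For $p$-q.e.\ $x\in\Gamma\cap O$ there is a largest thick ball centered at $x$ with radius at most $d_O(x)/20$. By Vitali's lemma, select disjoint balls $B_j=B_{r_j}(x_j)$ of this kind such that the $5B_j$ cover $\Gamma\cap O$ up to a $p$-null set. Then $10B_j\subset O$. The radii $R_j$ of Lemma~\ref{lem:hardy} satisfy $R_j>d_O(x_j)/20$.

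Apply Lemma~\ref{lem:poin} to the thick ball $B_{R_j}(x_j)$. Together with (F6), it gives
\[
|w(y)|=|v(y)|\le CR_jG(y)\qquad\text{for }y\in B_{20R_j}(x_j)\setminus O.
\]
This set is not empty, so the Lipschitz bound gives $|w|\le C\lambda R_j$ on all of $B_{R_j}(x_j)$. Combining the two bounds, $|w|\le CR_jG_\lambda$ on $B_{R_j}(x_j)$.

Now compare the averages of $w$ over consecutive balls $B_\varrho(x_j)$, for dyadic $r_j\le\varrho\le R_j$, by Poincar\'e's inequality. The oscillation of $w$ on $10B_j$ is at most $C\lambda r_j$, and $G_\lambda=\lambda$ on $B_j$. Hence
\[
\sup_{10B_j}|w|\le C\sum_{r_j\le\varrho\le R_j}\varrho\fint_{B_\varrho(x_j)}G_\lambda\,dx.
\]
Lemma~\ref{lem:hardy} then yields
\begin{equation}\label{eq:cost}
\sum_j\int_{10B_j}\Big(\frac{|w|}{r_j}\Big)^{p_1}dx\le C\int G_\lambda^{p_1}dx.
\end{equation}

Take Lipschitz functions $0\le\zeta_j\le1$ with $\zeta_j=1$ on $5B_j$, $\zeta_j=0$ outside $10B_j$, and $|\nabla\zeta_j|\le1/r_j$. Put
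\[
w_N=w\big(1-\max_{j\le N}\zeta_j\big),\qquad v_\lambda=\lim_{N\to\infty}w_N,
\]
with $v_\lambda=w$ if there are no balls. By \eqref{eq:cost}, $\int|\nabla w_N|^{p_1}\le C\int G_\lambda^{p_1}$ uniformly in $N$. So $v_\lambda\in W^{1,p_1}(\R^n)$ has compact support and satisfies the same bound. Outside $O$ we have $v_\lambda=v$. At $p$-q.e.\ point of $\Gamma$, one of the continuous functions $w_N$ vanishes. Since $|v_\lambda|\le|w_N|$, the precise representative of $v_\lambda$ vanishes there too. By (F2), $v_\lambda\in W_0^{1,p}(\Omega)$.
\end{proof}

For later use we record one more property of this construction:
\begin{equation}\label{eq:extra}
\int_O\frac{|v-v_\lambda|}{d_O}\,dx\le C\lambda^{1-p_1}\int G_\lambda^{p_1}dx.
\end{equation}
Indeed, let $Q$ be a Whitney cube of $O$. Applying (F6) at a nearest point of $\R^n\setminus O$ gives $\fint_Q|v-w|\le C\lambda\ell(Q)$. So $\int_O|v-w|/d_O\le C\lambda|O|$. Since $d_O\ge r_j$ on $10B_j$, we also have
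\[
\frac{|w-v_\lambda|}{d_O}\le\lambda+\lambda^{1-p_1}\sum_j\chi_{10B_j}\Big(\frac{|w|}{r_j}\Big)^{p_1}\qquad\text{in }O.
\]
Now \eqref{eq:extra} follows from \eqref{eq:cost} and $\lambda^{p_1}|O|\le\int G_\lambda^{p_1}$.

\begin{proof}[Proof of Theorem~\ref{th:lor}]
Extend $f$ by zero and put $\mathbf f(x)=e_1\int_{-\infty}^{x_1}f(\tau,x_2,\dots,x_n)\,d\tau$. Then $\dv\,\mathbf f=f$. The map $f\mapsto\mathbf f$ has norm at most $\mathrm{diam}(\Omega)$ on $L^1(\Omega)$ and on $L^\infty(\Omega)$. By interpolation it is bounded on $L^{r,s}(\Omega)$ for $1<r<\infty$ and $0<s\le\infty$. Set
\[
v=u-g,\qquad\sigma=\A(x,\nabla u)-\mathbb B(x,\F)-\mathbf f,\qquad h=|\F|+|\nabla g|+|\mathbf f|^{\frac1{p-1}}.
\]
Then $\|h\|_{L^{q,s}(\Omega)}\le C\|\mathcal E\|_{L^{q,s}(\Omega)}$ for $q>p-1$.

The first two conditions in \eqref{eq:struct} are clear. For the third, \eqref{A1} and \eqref{A2} give $\langle\A(x,z),z\rangle\ge\Lambda_2|z|^p$. Hence $\langle\sigma,\nabla v\rangle\ge c|\nabla v|^p$ where $|\nabla v|\ge Kh$, for a large constant $K$. Elsewhere, both $|\langle\sigma,\nabla v\rangle|$ and $|\nabla v|^p$ are at most $Ch^{p-1}|\nabla v|$. So Lemma~\ref{lem:level} applies, and
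\[
\lambda^q|\{|\nabla v|>\lambda\}|\le C\sum_{k\in\mathbb Z}2^{-|k|(\varepsilon-|q-p|)}(2^k\lambda)^q|\{h>2^k\lambda\}|.
\]
For $|q-p|<\varepsilon$ the coefficients decay geometrically. Taking the quasi-norm of $L^{s/q}(d\lambda/\lambda)$ gives $\|\nabla v\|_{L^{q,s}}\le C\|h\|_{L^{q,s}}$, and \eqref{eq:lor} follows.
\end{proof}

\begin{remark}
This proof uses only the growth and coercivity of $\A$. Truncating each component shows that \eqref{eq:trunc} also holds for vector-valued $v$. Hence \eqref{eq:lor} holds for $W^{1,p}$ solutions of systems with these two properties.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:nec}]
Fix $B=B_\varrho(\xi)$ and put $\vartheta=\theta(\xi,2\varrho)$. Take $\psi\in C_c^\infty(2B)$ with $0\le\psi\le\varrho$, $\psi=\varrho$ on $\overline B$ and $|\nabla\psi|\le2$. Let $\phi$ be the capacitary function of $\Gamma\cap\overline{2B}$ in $4B$. By (F1) and (F2),
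\begin{equation}\label{eq:psi}
\psi_0:=\psi-\psi\phi\in W_0^{1,p}(\Omega),\qquad\int|\nabla(\psi\phi)|^pdx\le C\vartheta\varrho^n.
\end{equation}

\emph{Step 1.} We construct $z\in W_0^{1,p}(\Omega)$ such that
\begin{equation}\label{eq:z}
\int_{\R^n}|\nabla z|^{\hat q}dx\le C\varrho^n,\qquad\int_{\R^n}|\nabla(\psi-z)|^pdx\le C\vartheta^{\kappa_0}\varrho^n,\qquad\kappa_0=\min\Big\{\frac1p,\frac12\Big\}.
\end{equation}
For any $z\in W_0^{1,p}(\Omega)$ we have $\nabla(\psi-z)=\nabla(\psi\phi)$ a.e.\ on $\Gamma$. Since $\vartheta\le C$, it suffices to estimate the integrals over $\Omega$.

\emph{Case (b).} Let $u$ be the solution with $g=\psi$, and put $z=\psi-u$ in $\Omega$. The first bound follows from the hypothesis. Testing with $u-\psi\phi=\psi_0-z$ gives $\|\nabla u\|_{L^p(\Omega)}\le C\|\nabla(\psi\phi)\|_p$, and the second bound follows.

\emph{Case (a) with $q>p$.} Let $z$ be the solution for the datum defined by $|\F|^{p-2}\F=\A(x,\nabla\psi)$. Since $|\F|\le C\chi_{2B}$, the first bound holds, and $\int|\nabla z|^p\le C\varrho^n$. Testing with $z-\psi_0$ and using \eqref{eq:psi}, we get
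\[
\int_\Omega\langle\A(x,\nabla z)-\A(x,\nabla\psi),\nabla z-\nabla\psi\rangle dx\le C\varrho^{n/p'}\|\nabla(\psi\phi)\|_p\le C\vartheta^{1/p}\varrho^n.
\]
The second bound now follows from \eqref{A2}, directly if $p\ge2$ and by H\"older's inequality if $p<2$.

\emph{Case (a) with $q<p$.} Here $\hat q'=q/(p-1)$. Let $X=\{\nabla\varphi:\varphi\in W_0^{1,p}(\Omega)\}$, a closed subspace of $L^p(\Omega;\R^n)$, and let $X^\perp\subset L^{p'}$ be its annihilator. For $H\in L^{p'}$, let $u_H\in W_0^{1,p}(\Omega)$ solve $\dv(\A(x,\nabla u_H))=\dv\,H$. The energy estimate and the hypothesis give
\[
\|\A(\cdot,\nabla u_H)\|_{r'}\le C\|H\|_{r'}\qquad\text{for }r=p\text{ and }r=\hat q.
\]
Adding an element of $X^\perp$ to $H$ does not change $u_H$. So $\|H\|_{r'}$ may be replaced by the distance from $H$ to $X^\perp$ in $L^{r'}$. As $\Omega$ is bounded, $L^r\subset L^p$, and the annihilator of $X^\perp$ in $L^r$ is $X\cap L^r$. By the Hahn--Banach theorem that distance equals
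\[
N_r(H)=\sup\Big\{\int_\Omega\langle H,Y\rangle dx:\ Y\in X,\ \|Y\|_r\le1\Big\}.
\]
Consequently, for all $H\in L^{p'}$,
\[
\int_\Omega\langle H,\nabla\psi_0\rangle dx=\int_\Omega\langle\A(x,\nabla u_H),\nabla\psi_0\rangle dx\le C\|\nabla\psi\|_{\hat q}N_{\hat q}(H)+C\|\nabla(\psi\phi)\|_pN_p(H).
\]
The right-hand side is the support function of
\[
\{Y\in X:\|Y\|_{\hat q}\le C\|\nabla\psi\|_{\hat q}\}+\{Y\in X:\|Y\|_p\le C\|\nabla(\psi\phi)\|_p\}.
\]
This set is convex and weakly compact in $L^p$, so it contains $\nabla\psi_0$. Let $\nabla z$ be the first summand in such a decomposition of $\nabla\psi_0$. Then \eqref{eq:z} follows from \eqref{eq:psi}.

\emph{Step 2.} Put $V=(\psi-z)/\varrho$. This function has compact support and equals $\psi/\varrho$ $p$-q.e.\ on $\Gamma$. For $t\in(p,\hat q)$, \eqref{eq:z} and H\"older's inequality give $\kappa>0$ such that
\begin{equation}\label{eq:V}
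\int_{\R^n}|\nabla V|^tdx\le C\vartheta^\kappa\varrho^{n-t}.
\end{equation}
Let $\Gamma^*$ be the set of points having no neighborhood in which $\Gamma$ is $p$-null. It is closed, it contains $\R^n\setminus\overline\Omega$, and $\Gamma\setminus\Gamma^*$ is $p$-null.

Suppose that $p<n$. It suffices to prove \eqref{HC} when $\vartheta$ is small. Sobolev's inequality and \eqref{eq:z} then give $\fint_{2B}|V|\le C\vartheta^{\kappa_0/p}\le\frac12$. There is a $p$-null set $Z$ such that $V=1$ at every point of $(\Gamma\setminus Z)\cap\overline B$. Now (F3), applied to $1-V$, and \eqref{eq:V} give \eqref{HC}. If $\hat q>n$, take $t>n$. Then (F4) and \eqref{HC} give $\theta(\xi,2\varrho)\ge c$ for all $\xi\in\Gamma^*$, so $\R^n\setminus\Gamma^*$ satisfies \eqref{HP}.

Suppose that $p=n$, and let $\xi\in\Gamma^*$. Now $V$ is continuous, so $V=\psi/\varrho$ everywhere on $\Gamma^*$. By Morrey's inequality and \eqref{eq:V}, there is $\vartheta_0>0$ such that $\mathrm{osc}_{8B}V<1$ when $\vartheta<\vartheta_0$. Since $V(\xi)=1$, the set $\Gamma^*$ then misses $8B\setminus2B$. Hence
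\[
\theta(\xi,4\varrho)=\cp_n(\Gamma\cap\overline{2B},8B)\le\theta(\xi,2\varrho)<\vartheta_0.
\]
Repeating the argument with $2\varrho,4\varrho,\dots$ gives $\Gamma^*\subset2B$, which is absurd. Therefore $\theta\ge\vartheta_0$ on $\Gamma^*$ at all scales. So $\R^n\setminus\Gamma^*$ satisfies \eqref{HP}, and \eqref{HC} follows as in Remark~\ref{rem:HP}, with $Z=\Gamma\setminus\Gamma^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:char}]
Lemma~\ref{lem:decay} gives (i)$\Rightarrow$(ii). The proof of Theorem~\ref{th:trunc} gives (ii)$\Rightarrow$(iii), and the proof of Theorem~\ref{th:lor} gives (iii)$\Rightarrow$(iv). Taking $s=q$ gives (iv)$\Rightarrow$(v). Finally, Theorem~\ref{th:nec} gives (v)$\Rightarrow$(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:riesz}]
Two known facts hold on every open set. The kernel of $e^{-\tau L}$ lies between $0$ and $C\tau^{-n/2}e^{-c|x-y|^2/\tau}$, and $\mathcal R=\nabla L^{-1/2}$ is bounded on $L^r$ for $1<r\le2$; see \cite{DM,Ou}. For $H\in L^2$, let $u_H\in W_0^{1,2}(\Omega)$ solve $\dv(a\nabla u_H)=\dv\,H$. Then
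\[
\mathcal R^*H=L^{1/2}u_H,\qquad\nabla u_H=\mathcal R\mathcal R^*H.
\]
If $\mathcal R$ is bounded on $L^q$ with $q>2$, then so is $\mathcal R\mathcal R^*$, and Theorem~\ref{th:nec} gives \eqref{HC}.

Conversely, assume \eqref{HC} with $p=2$. Let $v\in W_0^{1,2}(\Omega)$, and keep the notation from the proof of Theorem~\ref{th:trunc}. The function $v^\lambda=v-v_\lambda$ vanishes outside $O$. By the spectral theorem,
\[
L^{1/2}v^\lambda=c\int_0^\infty\big(v^\lambda-e^{-\tau L}v^\lambda\big)\tau^{-3/2}d\tau
\]
as an improper integral in $L^2$. The kernel bound therefore gives
\[
|L^{1/2}v^\lambda(x)|\le C\int_O\frac{|v^\lambda(y)|}{|x-y|^{n+1}}\,dy\qquad\text{for a.e. }x\in\Omega\setminus O.
\]
Integrating in $x$ and using \eqref{eq:extra}, we get
\[
\int_{\Omega\setminus O}|L^{1/2}v^\lambda|\,dx\le C\int_O\frac{|v^\lambda|}{d_O}\,dy\le\frac C\lambda\int G_\lambda^2\,dx.
\]
Moreover $|\nabla v_\lambda|^2\le G_\lambda^2+\lambda^{2-p_1}|\nabla v_\lambda|^{p_1}$ a.e., so \eqref{eq:trunc} gives
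\[
\int|L^{1/2}v_\lambda|^2dx\le C\int|\nabla v_\lambda|^2dx\le C\int G_\lambda^2\,dx.
\]
Since also $\lambda^2|O|\le\int G_\lambda^2$, Chebyshev's inequality yields
\[
|\{|L^{1/2}v|>2\lambda\}|\le C\lambda^{-2}\int\min\{G,\lambda\}^2dx.
\]
Integrating against $\lambda^{r-1}d\lambda$ shows that $\|L^{1/2}v\|_r\le C\|G\|_r\le C\|\nabla v\|_r$ for $p_0<r<2$. For $r<2$ close to $2$, Theorem~\ref{th:lor} now gives $\|\mathcal R^*H\|_r\le C\|\nabla u_H\|_r\le C\|H\|_r$. Hence $\mathcal R$ is bounded on $L^{r'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ex}]
The first assertion follows from Lemma~\ref{lem:decay} and Theorem~\ref{th:char}. We call the removed balls \emph{holes}. For $t<n$, a ball of radius $a$ in $B_{3\varrho/2}$ has $t$-capacity comparable to $a^{n-t}$ relative to $B_{2\varrho}$.

Let $b>n/(n-p)$. Define $t_1\in(p,n)$ by $b(n-t_1)=n$, and fix $t\in(p,t_1)$. It suffices to consider balls $B=B_\varrho(\xi)$ for which $\vartheta=\theta(\xi,2\varrho)$ is small. Then $\frac32B\subset(0,1)^n$, and every hole meeting $\overline B$ has radius at most $\varrho/4$. It follows that $\overline B$ meets a bounded number of the cubes $Q_k$, and $\varrho\le C\ell_k$ for each of them.

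Suppose that $N\ge1$ holes of $Q_k$ meet $\overline B$. Then $N\le C(1+k\varrho/\ell_k)^n$, so $N(a_k/\varrho)^{n-t_1}\le C$. Also $\vartheta\ge c(a_k/\varrho)^{n-p}$. The contribution of these holes to $\Theta_t(\Gamma;\xi,\varrho)$ is thus at most
\[
CN(a_k/\varrho)^{n-t}\le C(a_k/\varrho)^{t_1-t}\le C\vartheta^{\frac{t_1-t}{n-p}}.
\]
This proves \eqref{HC}.

To see that \eqref{eq:hardy} fails, take a cutoff between $\frac12Q_k$ and $Q_k$, and multiply it by cutoffs that vanish on the holes and equal $1$ outside their doubles. The product $v$ satisfies $\int|\nabla v|^p\le C\ell_k^{n-p}$, while the left-hand side of \eqref{eq:hardy} is at least $ck^p\ell_k^{n-p}$ for large $k$. So \eqref{eq:hardy} fails, and hence so does \eqref{HP}.

Now let $1<b\le n/(n-p)$. Let $\xi$ be the center of $Q_k$, and define $\varrho$ by
\[
(\varrho/\ell_k)^pk^{n-b(n-p)}=1/\log k.
\]
As $k\to\infty$, we have $\varrho/\ell_k\to0$ and $k\varrho/\ell_k\to\infty$. The number of holes meeting $\overline B_{2\varrho}(\xi)$ is comparable to $N=(k\varrho/\ell_k)^n$. Therefore
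\[
\theta(\xi,2\varrho)\le CN(a_k/\varrho)^{n-p}\le C/\log k\longrightarrow0.
\]
For $t\in(p,n)$, however, $N(a_k/\varrho)^{n-t}\ge ck^{(b-1)(t-p)}/\log k\ge1$ for large $k$.

Let $Z$ be $p$-null, and let $\phi$ be the $t$-capacitary function of $(\Gamma\setminus Z)\cap\overline B_\varrho(\xi)$ in $B_{2\varrho}(\xi)$. It equals $1$ a.e.\ on the holes in $B_\varrho(\xi)$. Apply (F3) to $1-\phi$ on balls of radius $\sqrt n\,\ell_k/k$ around the holes whose cells meet $B_{\varrho/2}(\xi)$. Summing, we get
\[
\int_{B_{\varrho/2}(\xi)}(1-\phi)^tdx\le C\frac{\varrho^t}{N(a_k/\varrho)^{n-t}}\int|\nabla\phi|^tdx\le C\varrho^t\int|\nabla\phi|^tdx.
\]
By (F1), $\int\phi^t$ obeys the last bound as well. Adding the two gives $\Theta_t(\Gamma\setminus Z;\xi,\varrho)\ge c$. By H\"older's inequality the same holds for $t\ge n$. Hence \eqref{HC} fails for every $t>p$.
\end{proof}

\end{document}
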